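# The Mylar balloon does not maximize volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** What shape does an inextensible bag take when it holds as much as it can? For two unit discs sewn along their rims, the accepted answer has been Paulsen's surface of revolution, of volume $1.2185\ldots$ We show that this surface is not a maximizer, even locally, and that every maximizer breaks the rotational symmetry. The cause is general. Where a map shortens a bag in one direction only, the unshortened directions form a field of "stable lines", along which the linearized constraint can be integrated. The second variation of volume is then positive on perturbations that oscillate quickly across the lines. We deduce that a volume-maximizing short map of any bag is isometric at almost every point where its differential is differentiable. In particular, neither the paper bag problem nor the inflation problem for any other polyhedral surface has a piecewise smooth solution.

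## 1 Introduction

A party balloon is made of two flat discs of foil that bend freely but do not stretch. When it is inflated, its meridians become taut and its parallels shorten, the excess being taken up by crimps. Since fine crimps can imitate any loss of length, the natural model is to maximize the enclosed volume among *short*, that is 1-Lipschitz, maps of the doubled disc into $\mathbb R^3$. Paulsen [12] solved this problem assuming rotational symmetry. His solution is known as the Mylar balloon, and its geometry has been studied in detail [6]. To our knowledge, whether it is maximal without the symmetry assumption has remained open.

The same question can be asked of any closed surface. For the doubled square it is the paper bag problem [14]. Bleecker [1] showed that convex simplicial polyhedra admit isometric deformations that increase their volume, and Pak [10] extended this to all polyhedral surfaces. Pak also proposed a conjectural description of the maximizers, on which Pak and Schlenker [11] based their computation of profiles. We paraphrase it in two parts.

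- **(A)** The maximizer is unique up to rigid motions, and so inherits the symmetries of the bag.
- **(B)** Apart from a few singularities it is smooth and *wrinkled*: lengths are preserved along one family of geodesics and lost across it.

A related conjecture on wrapping appears in [7].

There are hints from mechanics that symmetry can fail. Calladine [2] explained the distortion of lobed balloons with meridional tendons by a gain in volume; see also [9]. Non-axisymmetric shapes are also preferred when a disc partially wraps a liquid drop [13]. These works treat different models, and they do not decide the question above.

In this paper we disprove (A) for the doubled disc, and we show that the smooth wrinkled maps of (B) are not maximizers for any bag. Our method is adapted from Tobasco's study of floating shells [15], in which area is maximized among linearly short maps to the plane. He takes the *defect*, the amount of metric that is lost, as the basic quantity. Where it has rank one, he identifies *stable lines* along which the problem reduces to ordinary differential equations. We use both ideas. His objective is linear, so first order conditions characterize its optimizers. Volume is cubic, and the same reduction will let us determine the sign of its second variation.

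### 1.1 Preliminaries

#### 1.1.1 Short maps and their volume

A *bag* is a closed, connected, oriented surface $(M,g)$ made by gluing finitely many smooth compact Riemannian pieces isometrically along their boundaries. We write $M_{\rm reg}$ for the open set, of full measure, near whose points the metric is smooth. A Lipschitz map $f:M\to\mathbb R^3$ is short if and only if its defect

$$\mu=g-df^{T}df$$

is non-negative a.e. Its volume is

$$V(f)=\frac13\int_M f\cdot(\partial_1f\times\partial_2f)\,dx_1dx_2$$

in oriented coordinates. For an outward oriented embedding, this is the enclosed volume. The functional $V$ is translation invariant and is continuous under uniform convergence of short maps, so a maximizer exists. For Lipschitz $h$, integration by parts gives

$$V(f+h)-V(f)=\int_0^1\!\!\int_M h\cdot\big(\partial_1(f+sh)\times\partial_2(f+sh)\big)\,dx_1dx_2\,ds. \tag{1.1}$$

We call a short map $f$ a *local maximizer* if $V(\tilde f)\le V(f)$ for all short $\tilde f$ with $\operatorname{Lip}(\tilde f-f)$ sufficiently small. Maximizers are local maximizers. So are bi-Lipschitz embeddings that maximize volume among short embeddings.

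A small violation of shortness can be repaired by a dilation. Comparing $f$ with $(1+\delta)^{-1/2}(f+h)$, we see that each local maximizer admits constants $\delta_0,C_0>0$ such that

$$V(f+h)\le V(f)+C_0\delta\quad\text{if}\quad \operatorname{Lip}h\le\delta_0,\quad 0\le\delta\le\delta_0,\quad d(f+h)^Td(f+h)\le(1+\delta)g. \tag{1.2}$$

#### 1.1.2 Paulsen's balloon

The doubled unit disc $M_0$ has coordinates $(t,\theta)\in[0,2]\times S^1$ and metric $g=dt^2+\min\{t,2-t\}^2d\theta^2$. Define $R=0.7627\ldots$ by

$$\frac1R=\int_0^1\frac{ds}{\sqrt{1-s^4}}.$$

Let $\rho$ be the smooth solution of $\rho'^2=1-\rho^4/R^4$ that rises from $\rho(0)=0$ to $\rho(1)=R$ and returns to $\rho(2)=0$. Define $\psi\in[0,\pi]$ and $\kappa$ by

$$\cos\psi=\rho',\qquad \sin\psi=\frac{\rho^2}{R^2},\qquad \kappa=\psi'=\frac{2\rho}{R^2}.$$

In cylindrical coordinates, Paulsen's balloon is $f_0=\rho(t)e_r(\theta)+z(t)e_z$ with $z'=-\sin\psi$. It is a $C^1$ embedding, smooth away from the poles. Its defect is

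$$(\min\{t,2-t\}^2-\rho^2)\,d\theta^2,$$

which has rank one for $0<t<2$. Its volume is $V_0=\frac{2\pi}{3}R^2=1.2185\ldots$

### 1.2 Statement and discussion of results

#### 1.2.1 The doubled disc

A map $f$ of $M_0$ is *rotationally symmetric* if for each $s$ there is a rigid motion $\Lambda_s$ with $f(t,\theta+s)=\Lambda_sf(t,\theta)$.

**Theorem 1.1.** *There are short embeddings of $M_0$, arbitrarily $C^1$-close to $f_0$, whose volume exceeds $V_0$. No maximizer of $V$ on $M_0$ is rotationally symmetric. There is a continuum of maximizers, no two of which differ by a rigid motion of $\mathbb R^3$.*

**Remark 1.2.** The gain persists if no shortening is allowed. By the Nash–Kuiper theorem [5, 8], a strictly short $C^1$ embedding of a closed surface with a continuous metric is a uniform limit of isometric $C^1$ embeddings. So $M_0$ has isometric $C^1$ embeddings of volume greater than $V_0$.

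#### 1.2.2 Vanishing of the defect

We say that $df$ is *differentiable* at $x\in M_{\rm reg}$ if, in a chart, there is a matrix $F$ and a linear map $H$ such that

$$\operatorname*{ess\,sup}_{|x'-x|<r}|df(x')-F-H(x'-x)|=o(r). \tag{1.3}$$

In that case $df(x)=F$, and $H$ is symmetric as a bilinear map.

**Theorem 1.3.** *Let $f$ be a local maximizer on any bag. Then $\mu=0$ at almost every point where $df$ is differentiable.*

No regularity is assumed at other points. Functions of class $W^{1,p}$ with $p>2$ are differentiable a.e. in two dimensions [3]. Hence a local maximizer is an isometric immersion on every open subset of $M_{\rm reg}$ where it is of class $W^{2,p}$, $p>2$. In particular, it has no smooth wrinkled region, however small.

#### 1.2.3 Bags made of flat sheets

A bag is *polyhedral* if it is flat away from finitely many cone points. Examples are the boundaries of polyhedra and doubled polygons.

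A map of such a bag is *piecewise smooth* if there is a finite graph in $M$ with smooth open edges, whose vertex set $P$ contains the cone points, such that the map is smooth on each face up to the open edges. Curved creases are allowed, as are arbitrary singularities at $P$.

**Theorem 1.4.**

1. *No local maximizer on a polyhedral bag is piecewise smooth.*
2. *No maximizer on $M_0$ is of class $C^2$ on either of the two open discs.*

#### 1.2.4 The mechanism

The following informal picture lies behind the proofs. Where $\mu$ has rank one, we call its kernel the direction of the stable lines. Only the constraint along these lines is active. First order optimality asks that they be geodesics and that they curve away from the outward normal, as the meridians of $f_0$ do.

Now emboss the surface with a shallow pattern of bumps and dents, alternating slowly along the lines and quickly across them. Geodesics shift sideways towards the dents, and so become shorter at second order. There is room for this shift because the transverse direction is slack. The length that is saved can then be spent on further inflation. The resulting gain is computed in (2.1) and (3.6).

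#### 1.2.5 Open questions

We do not determine the maximal volume of any bag. We also do not know whether $\mu=0$ a.e. for every maximizer, without the differentiability hypothesis of Theorem 1.3. Finally, Theorems 1.3 and 1.4 concern the regularity of the map. It would be interesting to have versions that assume only regularity of its image.

### 1.3 Outline of the paper

Section 2 proves Theorem 1.1 by an explicit computation. Section 3, which is independent of it, proves Theorem 1.3. Section 4 deduces Theorem 1.4.

### 1.4 Notation

Coordinates as subscripts on functions denote partial derivatives. On a quadratic form, they denote its entries. We often use that a symmetric $2\times2$ matrix $m$ with $m_{22}>0$ satisfies

$$m\ge-\delta\,dx_1^2\quad\Longleftrightarrow\quad m_{11}-\frac{m_{12}^2}{m_{22}}\ge-\delta. \tag{1.4}$$

## 2 The second variation of the Mylar balloon

This section proves Theorem 1.1. The main step is the following construction.

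**Proposition 2.1.** *Let $\beta\in C_c^\infty((0,1))$. For each integer $N\ge1$ there are smooth vector fields $h,\tilde h$ supported in $\operatorname{supp}\beta\times S^1$ such that $f_\varepsilon=f_0+\varepsilon h+\varepsilon^2\tilde h$ satisfies*

$$df_\varepsilon^Tdf_\varepsilon\le(1+O(\varepsilon^3))g,\qquad V(f_\varepsilon)=V_0+q_N\varepsilon^2+O(\varepsilon^3)$$

*as $\varepsilon\downarrow0$. Moreover,*

$$\lim_{N\to\infty}q_N=\frac{\pi R^2}{4}\int_0^1\rho^2\beta'^2\,dt. \tag{2.1}$$

*Proof.* We use the orthonormal frame

$$T=\partial_tf_0=\cos\psi\,e_r-\sin\psi\,e_z,\qquad e_\theta,\qquad n=T\times e_\theta=\sin\psi\,e_r+\cos\psi\,e_z.$$

Here $e_\theta$ is the azimuthal unit vector, so that $\partial_\theta f_0=\rho e_\theta$. The frame obeys

$$\partial_tT=-\kappa n,\qquad \partial_tn=\kappa T,\qquad \partial_te_\theta=0,$$

$$\partial_\theta T=\cos\psi\,e_\theta,\qquad \partial_\theta n=\sin\psi\,e_\theta,\qquad \partial_\theta e_\theta=-\cos\psi\,T-\sin\psi\,n.$$

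*Step 1: solve the constraint along the meridians.* Set $h=cT+be_\theta+an$, where

$$b=\rho\beta\sin N\theta,\qquad c=\frac{\rho^2\beta'}{N}\cos N\theta,\qquad a=-\frac{c_t}{\kappa}.$$

Then

$$T\cdot h_t=c_t+\kappa a=0,\qquad T\cdot h_\theta+\rho e_\theta\cdot h_t=c_\theta-\rho'b+\rho b_t=0.$$

Next, set

$$\tilde h=-\frac{|h_t|^2}{2\kappa}\,n,$$

so that $2T\cdot\tilde h_t+|h_t|^2=0$. The defect of $f_\varepsilon$ therefore has entries

$$\mu_{tt}=O(\varepsilon^3),\qquad \mu_{t\theta}=O(\varepsilon^2),\qquad \mu_{\theta\theta}=t^2-\rho^2+O(\varepsilon)$$

on $\operatorname{supp}\beta\times S^1$. There $t^2-\rho^2$ is bounded below by a positive constant. By (1.4), $\mu\ge-O(\varepsilon^3)g$. Elsewhere $f_\varepsilon=f_0$ is short.

*Step 2: expand the volume.* The first order term in (1.1) is $\iint\rho a\,dt\,d\theta=0$. The second order term is

$$q_N=\iint\Big[-\frac{\rho}{2\kappa}|h_t|^2+\frac12h\cdot(h_t\times\rho e_\theta)+\frac12h\cdot(T\times h_\theta)\Big]dt\,d\theta.$$

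Since $a$, $c$, $a_t$ and $c_t$ are $O(1/N)$, we have

$$|h_t|^2=b_t^2+O(N^{-2}),\qquad h\cdot(h_t\times e_\theta)=O(N^{-2}).$$

Also,

$$h\cdot(T\times h_\theta)=a(b_\theta+c\cos\psi+a\sin\psi)-b(a_\theta-b\sin\psi).$$

Using $\rho/\kappa=R^2/2$ and integrating by parts in $\theta$, we obtain

$$q_N=\iint\Big[-\frac{R^2}{4}b_t^2+ab_\theta+\frac12b^2\sin\psi\Big]dt\,d\theta+O(N^{-2}).$$

We evaluate the three terms. For the first, note that $\rho''=-\kappa\sin\psi$ and that $\int((\rho\beta)')^2=\int(\rho^2\beta'^2-\rho\rho''\beta^2)$. Thus

$$-\frac{R^2}{4}\iint b_t^2=-\frac{\pi R^2}{4}\int\rho^2\beta'^2-\frac\pi2\int\rho^2\beta^2\sin\psi.$$

The other two are

$$\iint ab_\theta=-\frac{\pi R^2}{2}\int(\rho^2\beta')'\beta=\frac{\pi R^2}{2}\int\rho^2\beta'^2,\qquad \frac12\iint b^2\sin\psi=\frac\pi2\int\rho^2\beta^2\sin\psi.$$

Adding these proves (2.1). ∎

To conclude that symmetry is broken, we need an upper bound for all symmetric maps. The case $m=1$ below is Paulsen's result [12], and we include a short proof.

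**Lemma 2.2.** *Every rotationally symmetric short map of $M_0$ has $V(f)\le V_0$.*

*Proof.* We may suppose $V(f)>0$. The image of $f$ is then not planar, so $\Lambda_s$ is unique and defines a continuous action of the circle. Hence $\Lambda_s$ is the rotation by $ms$ about a fixed axis, for an integer $m\ge1$.

Let $r(t)$ and $z(t)$ be the distance from the axis and the height along a meridian. Then

$$r'^2+z'^2\le1,\qquad mr\le\min\{t,2-t\},\qquad V(f)\le m\pi\int_0^2r^2|z'|\,dt.$$

If $m\ge2$, this gives $V(f)\le\frac{2\pi}{3m}\le\frac\pi3<V_0$.

If $m=1$, put $r_*=\max r$. By the Cauchy–Schwarz inequality,

$$\frac{r^2}{r_*^2}|z'|+\sqrt{1-\frac{r^4}{r_*^4}}\;|r'|\le1.$$

We integrate, using that $r$ rises from $0$ to $r_*$ and returns, and that $\int_0^1\sqrt{1-s^4}\,ds=\frac{2}{3R}$. The result is

$$V(f)\le2\pi r_*^2\Big(1-\frac{2r_*}{3R}\Big)\le\frac{2\pi}{3}R^2.\qquad∎$$

*Proof of Theorem 1.1.* Take $\beta\ne0$ in Proposition 2.1, and fix $N$ with $q_N>0$. For a large constant $C$ and small $\varepsilon$, the map $(1-C\varepsilon^3)f_\varepsilon$ is strictly short. Its volume is

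$$V_0+q_N\varepsilon^2+O(\varepsilon^3)>V_0.$$

These maps converge to $f_0$ in $C^1$, so they are eventually embeddings.

By Lemma 2.2, a maximizer $f$ is not rotationally symmetric. The angles $s$ for which $f(\cdot,\cdot+s)$ differs from $f$ by a rigid motion thus form a proper closed subgroup of the circle, which is finite. Its cosets give the required continuum of maximizers. ∎

## 3 Perturbations along stable lines

This section proves Theorem 1.3. Throughout, $f$ is a local maximizer on an arbitrary bag. We first rule out defects of rank two. For defects of rank one, we pass to a model problem on thin rectangles aligned with the stable lines, find good perturbations in the model, and place them on many disjoint rectangles at once.

**Lemma 3.1.** *If $df$ is differentiable at $x\in M_{\rm reg}$, then the largest singular value of $df(x)$ is one.*

*Proof.* Suppose not. Work in normal coordinates at $x$, and let $F_1,F_2$ be the columns of $df(x)$. Let $h$ be smooth and compactly supported in the unit disc, with small gradient. Then $f+rh(\cdot/r)$ is short for small $r$. Dividing (1.1) by $r^3$ and sending $r\to0$, we get

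$$\int h\cdot(F_1\times F_2)+\frac12\int h\cdot(\partial_1h\times F_2+F_1\times\partial_2h)+\frac13\int h\cdot(\partial_1h\times\partial_2h)\le0.$$

There are three possibilities.

- If $df(x)$ has rank two, the linear term can be made positive.
- If it has rank one, the linear term vanishes and we may take $F_2=0$. For $h=(0,B,A)$ in an oriented frame beginning with $F_1/|F_1|$, the quadratic term is $|F_1|\int A\,\partial_2B$. This can be made positive.
- If $df(x)=0$, only the cubic term remains. It is odd in $h$ and not identically zero.

In each case, replacing a suitable $h$ by $\varepsilon h$ gives a contradiction. ∎

### 3.1 The model problem

Let $df$ be differentiable at $x$, with singular values $1$ and $\lambda<1$. Choose oriented normal coordinates $(X,Y)$ at $x$ and an oriented orthonormal frame of $\mathbb R^3$ such that

$$f_X(x)=(1,0,0),\qquad f_Y(x)=(0,\lambda,0).$$

The $X$-axis points along the stable line. We write vectors as elements of $\mathbb R\times\mathbb R^2$.

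The first component of $f_X$ is at most $1+O(X^2+Y^2)$ near $x$, and it equals one at $x$. So its derivative at $x$ vanishes. In other words, the second derivatives $f_{XX}(x)$ and $f_{XY}(x)$ given by (1.3) have zero first component. Write

$$f_{XX}(x)=(0,\gamma),\qquad \gamma=(\gamma_1,\gamma_2)\in\mathbb R^2.$$

For small $L>0$, consider the rectangle

$$\mathcal R_x=\{(X,Y)=(Lt,L^2y):(t,y)\in Q\},\qquad Q=(-1,1)^2.$$

By (1.3), uniformly a.e. on $\mathcal R_x$,

$$f_X=\big(1+o(1),\ Lt\gamma+o(L)\big),\qquad f_Y=\big(o(L),\ (\lambda,0)+o(1)\big). \tag{3.1}$$

We use perturbations of the form

$$h=(L^3U,L^2\zeta),\qquad U\in C_c^\infty(Q),\quad \zeta=(B,A)\in C_c^\infty(Q;\mathbb R^2),$$

with $|(\lambda,0)+\zeta_y|<1$. To such a perturbation we associate the quantities

$$S=U_y+(t\gamma+\zeta_t)\cdot\big((\lambda,0)+\zeta_y\big),$$

$$\Gamma=2U_t+2t\gamma\cdot\zeta_t+|\zeta_t|^2+\frac{S^2}{1-|(\lambda,0)+\zeta_y|^2}-\frac{(\lambda\gamma_1t)^2}{1-\lambda^2}, \tag{3.2}$$

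$$G=\int_Q(\lambda A+AB_y)\,dt\,dy. \tag{3.3}$$

The function $\Gamma$ vanishes near $\partial Q$, so $\sup\Gamma\ge0$. The next lemma shows that $\Gamma$ measures the violation of shortness and $G$ the gain in volume.

**Lemma 3.2.** *As $L\to0$,*

$$d(f+h)^Td(f+h)\le\big(1+L^2(\sup\Gamma+o(1))\big)g,\qquad V(f+h)-V(f)=L^5(G+o(1)),$$

*and $\operatorname{Lip}h\le\sup|\zeta_y|+o(1)$. The errors are uniform provided that (1.3) holds uniformly on a compact subset of $M_{\rm reg}$, that $H$ and the $C^1$ norms of $U,\zeta$ are bounded, and that the denominators in (3.2) are bounded below.*

*Proof.* We have $h_X=(L^2U_t,L\zeta_t)$ and $h_Y=(LU_y,\zeta_y)$, which gives the bound on $\operatorname{Lip}h$.

On $\mathcal R_x$ the metric is $\mathrm{Id}+O(L^2)$. By (3.1), the defect of $f$ satisfies

$$\mu_{XY}=-L(\lambda\gamma_1t+o(1)),\qquad \mu_{YY}=1-\lambda^2+o(1).$$

Since $\mu\ge0$, it follows that

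$$\mu_{XX}\ge L^2\Big(\frac{(\lambda\gamma_1t)^2}{1-\lambda^2}+o(1)\Big).$$

The defect $\tilde\mu$ of $f+h$ has entries

$$\tilde\mu_{XX}=\mu_{XX}-L^2\big(2U_t+2t\gamma\cdot\zeta_t+|\zeta_t|^2+o(1)\big),$$

$$\tilde\mu_{XY}=-L(S+o(1)),\qquad \tilde\mu_{YY}=1-|(\lambda,0)+\zeta_y|^2+o(1).$$

Hence

$$\tilde\mu_{XX}-\frac{\tilde\mu_{XY}^2}{\tilde\mu_{YY}}\ge-L^2(\Gamma+o(1)),$$

and (1.4) gives the first claim.

For the volume, note that $dX\,dY=L^3dt\,dy$ and that

$$(f+sh)_X=(1,0,0)+o(1),\qquad (f+sh)_Y=(0,\lambda+sB_y,sA_y)+o(1).$$

By (1.1),

$$V(f+h)-V(f)=L^5\Big(\int_Q\lambda A+\tfrac12(AB_y-BA_y)+o(1)\Big).$$

An integration by parts in $y$ finishes the proof. ∎

### 3.2 Three perturbations

Put

$$k=\Big(\frac{\gamma_1}{1-\lambda^2},\ \gamma_2\Big).$$

For some $c\in(0,1)$ we have $\lambda\le1-c$, $|\gamma|\le1/c$, and one of the following alternatives:

- **(I)** $\lambda\ge c$, and there is a unit vector $\omega\in\mathbb R^2$ with $\omega_2\ge c$ and $k\cdot\omega\ge0$;
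- **(II)** $\lambda\ge c$, and $\gamma=(0,-\kappa)$ with $\kappa\ge c$;
- **(III)** $\lambda=0$, and $\gamma=(0,-\kappa)$ with $\kappa\ge0$.

Indeed, suppose $\lambda>0$. If $\gamma_1\ne0$, choose $\omega\perp k$. If $\gamma_1=0$ and $\gamma_2\ge0$, choose $\omega=(0,1)$. The remaining possibility is (II). If instead $\lambda=0$, we are free to rotate the last two vectors of the frame, and this gives (III).

Case (II) is the one that occurs for Paulsen's balloon.

**Lemma 3.3.** *Fix $c$ and one of the three alternatives. For every $\eta\in(0,c/2)$ there is $G_0>0$ such that each $(\lambda,\gamma)$ satisfying that alternative admits $(U,\zeta)$ with*

$$|\zeta_y|\le\eta,\qquad G\ge G_0,\qquad \sup\Gamma\le\eta G_0.$$

*The $C^1$ norms of $U$ and $\zeta$ are bounded independently of $(\lambda,\gamma)$.*

*Proof.* Fix a non-zero $\chi\in C_c^\infty(Q)$ with $\chi\ge0$. All estimates below are uniform in $(\lambda,\gamma)$.

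*Case (I).* Let

$$p=\frac{\lambda\gamma_1t}{1-\lambda^2},\qquad D=\partial_t+p\,\partial_y.$$

This is differentiation along the stable lines of the model. The part of $\Gamma$ that is linear in $(U,\zeta)$ is

$$2U_t+2t\gamma\cdot\zeta_t+2p(U_y+t\gamma\cdot\zeta_y+\lambda B_t)+2\lambda p^2B_y.$$

Since $t\gamma+(\lambda p,0)=tk$, this equals

$$2DU+2tk\cdot D\zeta=2D(U+tk\cdot\zeta)-2k\cdot\zeta.$$

Take $\zeta=\varepsilon\chi\omega$ and $U=-tk\cdot\zeta$. The linear part is then non-positive, so

$$\sup\Gamma=O(\varepsilon^2),\qquad G\ge\varepsilon c^2\int\chi-O(\varepsilon^2).$$

A small $\varepsilon$ gives the claim.

In the other two cases $\gamma=(0,-\kappa)$. Substituting $U=\kappa tA+W$ in (3.2) yields

$$\Gamma=2\kappa A+2W_t+|\zeta_t|^2+\frac{(W_y+\lambda B_t+\zeta_t\cdot\zeta_y)^2}{1-|(\lambda,0)+\zeta_y|^2}. \tag{3.4}$$

*Case (II).* The linearized equations $\kappa A+W_t=0$ and $W_y+\lambda B_t=0$ can be solved with a potential. Given $\varphi\in C_c^\infty(Q)$, set

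$$W=\varepsilon\lambda\varphi_t,\qquad B=-\varepsilon\varphi_y,\qquad A=-\varepsilon\frac\lambda\kappa\varphi_{tt}-\frac{\varepsilon^2}{2\kappa}\Big(\varphi_{ty}^2+\frac{\lambda^2}{\kappa^2}\varphi_{ttt}^2\Big). \tag{3.5}$$

The last term of $A$ cancels the leading part of $|\zeta_t|^2$ in (3.4). The fraction in (3.4) is $O(\varepsilon^4)$. Hence $\Gamma=O(\varepsilon^3)$.

Next, $\int\varphi_{tt}=0$ and $\int\varphi_{tt}\varphi_{yy}=\int\varphi_{ty}^2$. Therefore

$$\int_QAB_y=\varepsilon^2\frac\lambda\kappa\int_Q\varphi_{ty}^2+O(\varepsilon^3),$$

and so

$$G=\frac{\lambda\varepsilon^2}{2\kappa}\int_Q\Big(\varphi_{ty}^2-\frac{\lambda^2}{\kappa^2}\varphi_{ttt}^2\Big)+O(\varepsilon^3). \tag{3.6}$$

Take $\varphi=\chi\cos Ny$. Then $\int\varphi_{ty}^2$ grows like $N^2$, while $\int\varphi_{ttt}^2$ stays bounded. Fix $N$, depending on $c$, such that the integral in (3.6) is at least one. A small $\varepsilon$ gives the claim.

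*Case (III).* Take

$$W=0,\qquad B=\varepsilon\chi\sin Ny,\qquad A=\varepsilon\chi(\cos Ny-1).$$

Since $A\le0$, (3.4) gives

$$\sup\Gamma\le4\varepsilon^2\sup\chi_t^2+O_N(\varepsilon^4).$$

On the other hand,

$$G=\varepsilon^2\Big(\frac N2\int\chi^2+O(1)\Big),$$

where $O(1)$ is bounded in $N$. Choose $N$ large depending on $\eta$, and then $\varepsilon$ small. ∎

### 3.3 Packing the rectangles

*Proof of Theorem 1.3.* Suppose that the set of points where $df$ is differentiable and $\mu\ne0$ has positive measure. By Lemma 3.1, the singular values there are $1$ and $\lambda<1$.

By countable additivity and Egorov's theorem, this set has a compact subset $E$ of positive measure, contained in one chart of $M_{\rm reg}$, with the following properties:

- (1.3) holds uniformly on $E$, and $H$ is bounded there;
- one of the alternatives (I)–(III) holds throughout $E$, with a fixed $c$.

The first property implies that $df|_E$ is Lipschitz. Since $\lambda\le1-c$, the line $\ker\mu(x)$ is then a Lipschitz function of $x\in E$.

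For small $L$, choose a maximal family of pairwise disjoint rectangles $\mathcal R_{x_1},\dots,\mathcal R_{x_m}$ with centers in $E$. Each $\mathcal R_x$ with $x\in E$ meets some $\mathcal R_{x_i}$. The two centers are then at distance $O(L)$, so the long axes make an angle $O(L)$. Both rectangles have length $O(L)$ and width $O(L^2)$. It follows that $x$ lies in the set

$$\{|X|\le CL,\ |Y|\le CL^2\}$$

in the coordinates at $x_i$, where $C$ depends only on $E$ and $M$. These sets cover $E$. Therefore

$$m\ge c_EL^{-3}$$

for some $c_E>0$ independent of $L$.

Now fix $\eta<\min\{c/2,\ \delta_0/2,\ c_E/C_0\}$, with $\delta_0$ and $C_0$ as in (1.2). On each $\mathcal R_{x_i}$, place the perturbation given by Lemma 3.3, and let $h$ be the sum. The supports are disjoint, so the gains in volume add, while the violation of shortness is the largest of the individual ones. By Lemma 3.2, we have $\operatorname{Lip}h\le\delta_0$ for small $L$, and

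$$V(f+h)-V(f)\ge c_EL^2(G_0-o(1)),\qquad d(f+h)^Td(f+h)\le\big(1+L^2(\eta G_0+o(1))\big)g.$$

Apply (1.2), divide by $L^2$, and let $L\to0$. We obtain $c_EG_0\le C_0\eta G_0$, contrary to the choice of $\eta$. ∎

## 4 Application to bags made of flat sheets

This final section proves Theorem 1.4. By Theorem 1.3, a local maximizer is an isometric immersion on every flat open set where it is $C^2$. On such a set, let

$$n=\partial_1f\times\partial_2f,\qquad \mathrm{II}=-n\cdot\nabla^2f$$

in oriented Euclidean coordinates. Then $\det\mathrm{II}=0$.

We use the classical structure of $C^2$ isometric immersions of planar open sets [4]. Through each point where $\mathrm{II}\ne0$ passes a *ruling*. This is a segment tangent to $\ker\mathrm{II}$, extending to the boundary of the set, along which $df$ is constant and $\mathrm{II}\ne0$.

**Lemma 4.1.** *On a flat open set where a local maximizer is $C^2$, we have $\mathrm{II}\ge0$ everywhere and $\mathrm{II}\ne0$ on a dense subset.*

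*Proof.* Since $\det\mathrm{II}=0$, it suffices to show that $\{\operatorname{tr}\mathrm{II}>0\}$ is dense. If it is not, then $\mathrm{II}\le0$ on some disc. Let $\chi\ge0$ be a non-zero smooth function supported there, and put $h=\varepsilon\chi n$. Then

$$d(f+h)^Td(f+h)=g+2\varepsilon\chi\,\mathrm{II}+O(\varepsilon^2)\le(1+O(\varepsilon^2))g.$$

But $V(f+h)-V(f)=\varepsilon\int\chi+O(\varepsilon^2)$. This contradicts (1.2). ∎

Next, we show that rulings pass through edges unchanged.

**Lemma 4.2.** *Let $f$ be a piecewise smooth local maximizer on a polyhedral bag, and let $\alpha$ parameterize an edge by arclength. If $\mathrm{II}(\alpha',\alpha')>0$ at a point on one side of the edge, then $f$ is $C^2$ near that point.*

*Proof.* Label the two sides by $\pm$. Put $T=(f\circ\alpha)'$ and $\nu_\pm=df_\pm(\alpha'^\perp)$. If $k_g$ is the geodesic curvature of the edge, then

$$(f\circ\alpha)''=k_g\nu_\pm-\mathrm{II}_\pm(\alpha',\alpha')\,n_\pm.$$

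Taking norms and using Lemma 4.1, we find that $\mathrm{II}_+(\alpha',\alpha')=\mathrm{II}_-(\alpha',\alpha')$.

Near the given point, the non-zero vector $(f\circ\alpha)''$ thus has the same coordinates in the two equally oriented orthonormal frames $(\nu_\pm,n_\pm)$ of $T^\perp$. The frames must coincide, so $df_+=df_-$ along this part of the edge.

Differentiating along the edge gives $\mathrm{II}_+(\alpha',\cdot)=\mathrm{II}_-(\alpha',\cdot)$. The remaining entry is determined by $\det\mathrm{II}_\pm=0$. Hence the second derivatives agree as well. ∎

*Proof of Theorem 1.4, part 1.* Suppose that $f$ is a piecewise smooth local maximizer. We will find a ruling of infinite length.

By Lemma 4.1, there is a point inside a face where $\mathrm{II}\ne0$. The nearby rulings form a smooth family of unit speed geodesics $\ell_s(t)$, $s\in I$, starting from a short transversal arc. Extend each one as a geodesic of $M$ until it meets $P$.

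Let $J(s,t)$ be the component of $\partial_s\ell_s(t)$ normal to $\ell_s$. Since $M\setminus P$ is flat, $J$ is affine in $t$. Also $J(s,0)\ne0$. After reversing $t$ if necessary, there is a set $I'\subset I$ of positive measure on which $|J(s,\cdot)|$ is non-decreasing for $t\ge0$.

For $s\in I'$, the pair $(s,t)$ gives local coordinates in a planar development of the family. This holds at each forward point of $\ell_s$, including a first meeting with $P$. The pairs $(s,t)$ with $s\in I'$ at which such a meeting occurs are therefore isolated, and so countable. By Sard's theorem, applied to the coordinate $s$ along the edges, the set of $s\in I'$ for which $\ell_s$ is tangent to an edge is null.

Fix $s\in I'$ outside these two exceptional sets. Then $\ell_s$ is defined for all $t\ge0$ and meets edges only transversally. Consider the maximal interval of times, starting at zero, on which $\mathrm{II}\neq0$ and $\ell_s$ is tangent to $\ker\mathrm{II}$.

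This interval is relatively open. Indeed, at a transversal crossing we have $\mathrm{II}(\alpha',\alpha')>0$, and Lemma 4.2 lets the ruling continue.

It is also closed. On any compact subinterval, the neighboring geodesics are rulings too, and $n$ is constant along each of them. Hence

$$|\partial_sn|=|J|\operatorname{tr}\mathrm{II}$$

is independent of $t$. So $\mathrm{II}$ cannot tend to zero in finite time, and its kernel remains tangent to $\ell_s$ by continuity.

The interval is thus all of $[0,\infty)$, and $f\circ\ell_s$ is a straight ray traversed at unit speed. This is impossible, as $f(M)$ is bounded. ∎

*Proof of Theorem 1.4, part 2.* Suppose that a maximizer $f$ on $M_0$ is $C^2$ on one of the open discs. By Lemma 4.1, rulings pass arbitrarily close to the center of that disc. Each is a chord that is mapped isometrically onto a segment. In the limit, some diameter is mapped onto a segment of length two.

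The diameter of the other disc with the same endpoints also has length two. By shortness, it is mapped onto the same segment with the same parameterization.

Cut $M_0$ along these two diameters, and close up each half by identifying them. This splits $f$ into two short maps of spheres, each of area $\pi$, whose volumes add up to $V(f)$.

The isoperimetric inequality for Lipschitz maps of the sphere states that $36\pi V^2\le\mathrm{Area}^3$, with volume and area counted with multiplicity [16]. Each half therefore has volume at most $\pi/6$. Hence $V(f)\le\pi/3<V_0$, and $f$ is not a maximizer. ∎
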